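\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\I}{\sqsubset}
\newcommand{\mo}{\vartriangleleft}
\newcommand{\gmo}{\vartriangleright}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ult}{\operatorname{Ult}}

\begin{document}
\title{A rank function for the internal relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of two theorems of Goldberg: the internal relation is wellfounded on extenders with a common discontinuity, and Steel's conjecture on rank-to-rank extenders is true. A counting argument shows that for a suitable singular cardinal \(\gamma\), the map \(E\mapsto j_E(\gamma)\) is a rank function.
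\end{abstract}

\section{Introduction}
The Mitchell order \cite{Mitchell} is illfounded on rank-to-rank extenders. Steel \cite{Steel} showed that the extenders in an infinite descending sequence cannot all have the same critical point, and conjectured that their critical points must be cofinal in their common length. Ben-Neria and M\"uller \cite{BM} gave a proof for sequences on which the order is transitive. Goldberg \cite{Internal,Journal} proved the full conjecture, deducing it from the wellfoundedness of the internal relation on extenders that are discontinuous at a fixed ordinal. We reprove both of Goldberg's theorems in full (Theorems \ref{Descent} and \ref{Conjecture}) by writing down a rank function.

The proof in \cite{Internal} first shows that the relevant restricted embeddings are definable. It then maps the internal relation into a generalized seed order on pointed inner models. A descending sequence in that order is converted, through an infinite array of shifted embeddings, into an iteration, which is ruled out by Kunen's absoluteness and least counterexample argument. The proof below needs none of these steps. It involves two extenders at a time and one cardinality computation. We do not reprove the results on the seed order, which have other uses. (This comparison is with the preprint \cite{Internal}. Of the journal version \cite{Journal}, which also proceeds through the internal relation, we have seen only the abstract and opening.)

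Our model is the folklore proof that the Mitchell order is wellfounded on normal ultrafilters on \(\kappa\): if \(U\mo W\), then
\[j_U(\kappa) < ((2^\kappa)^+)^{M_W} < j_W(\kappa).\]
For long extenders the first inequality breaks down at the critical point. We observe that it is restored at any strong limit cardinal \(\gamma\) above their lengths, while the second inequality needs only that \(\gamma\) be moved. A common discontinuity provides a single \(\gamma\) that all the extenders move. The internal relation, and the reduction of Steel's conjecture to a statement about discontinuities, are due to Goldberg.

\section{The internal relation}
We work in ZFC. Extenders are sets, may be long, and have wellfounded ultrapowers. We write \(j_E : V\to M_E\) for the ultrapower embedding, with \(M_E\) transitive, and \(\ot(A)\) for the ordertype of a set of ordinals \(A\).

\begin{defn}
For extenders \(E\) and \(F\), we write \(E\mo F\) (the {\it Mitchell order}) if \(E\in M_F\). We write \(E\I F\) (the {\it internal relation}) if \(j_E\restriction x\in M_F\) whenever \(x\in M_F\).
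\end{defn}

\begin{defn}
An extender \(E\) is {\it discontinuous at \(\alpha\)} if \(\alpha\) is a limit ordinal and \(\sup j_E[\alpha] < j_E(\alpha)\).
\end{defn}

\begin{thm}[Goldberg]\label{Descent}
For every \(\alpha\), the restriction of \(\I\) to the extenders discontinuous at \(\alpha\) is wellfounded.
\end{thm}

\subsection{The size of \(j_E(\gamma)\)}
Let \(\nu\) be an infinite cardinal and let \(E\) be an extender of length at most \(\nu\). Then each element of \(M_E\) has the form \(j_E(f)(a)\), where \(a\in[\nu]^{<\omega}\) and \(f\) is a function on \([\nu]^{<\omega}\) (see \cite[\S 26]{Kanamori}). This is all we use about extenders in this section. It has two standard consequences for any strong limit cardinal \(\gamma>\nu\).
\begin{enumerate}
\item[(a)] {\it Every \(\xi<j_E(\gamma)\) belongs to \(j_E(B)\) for some \(B\subseteq\gamma\) with \(|B|\leq\nu\).}

Indeed, if \(\xi=j_E(f)(a)\), take \(B=\ran(f)\cap\gamma\).
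\item[(b)] {\it If \(\eta<\gamma\), then \(j_E(\eta)<\gamma\).}

Indeed, each ordinal below \(j_E(\eta)\) is \(j_E(f)(a)\) for some \(f:[\nu]^{<\omega}\to\eta\) and \(a\in[\nu]^{<\omega}\), so \(|j_E(\eta)|\leq|\eta|^\nu\cdot\nu<\gamma\).
\end{enumerate}

The next lemma contains all the work. It replaces the lemma of \cite[\S 2.1]{Internal} that \(j_E\restriction M_F\) is an extender embedding of \(M_F\).

\begin{lma}\label{Count}
Suppose \(E\I F\) are extenders of length at most \(\nu\), and \(\gamma>\nu\) is a strong limit cardinal. Then \(j_E(\gamma)<((2^\gamma)^+)^{M_F}\).
\end{lma}
\begin{proof}
Let
\[S=\{A\in P(\gamma)\cap M_F : \ot(A)<\gamma\}.\]
Ordertypes are absolute, so \(S\in M_F\). Since \(E\I F\), we have \(j_E\restriction S\in M_F\).

\begin{clm}
\(j_E(\gamma)=\bigcup_{A\in S}j_E(A)\).
\end{clm}
\begin{proof}
Each \(j_E(A)\) is a subset of \(j_E(\gamma)\). Conversely, fix \(\xi<j_E(\gamma)\). By (a) for \(E\), there is \(B\subseteq\gamma\) with \(|B|\leq\nu\) and \(\xi\in j_E(B)\). Each \(\beta\in B\) is below \(j_F(\gamma)\), so by (a) for \(F\), there is \(C_\beta\subseteq\gamma\) with \(|C_\beta|\leq\nu\) and \(\beta\in j_F(C_\beta)\). Put
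\[C=\bigcup_{\beta\in B}C_\beta,\qquad A=j_F(C)\cap\gamma.\]
Then \(B\subseteq A\) and \(A\in M_F\). Since \(|C|\leq\nu\), we have \(\ot(C)<\gamma\), so (b) for \(F\) gives \(\ot(A)\leq j_F(\ot(C))<\gamma\). Thus \(A\in S\) and \(\xi\in j_E(B)\subseteq j_E(A)\).
\end{proof}

For \(A\in S\), (b) for \(E\) gives \(\ot(j_E(A))=j_E(\ot(A))<\gamma\). The function \(j_E\restriction S\) therefore witnesses in \(M_F\) that \(j_E(\gamma)\) is a union of at most \(2^\gamma\) sets of ordertype less than \(\gamma\). Hence \(M_F\) satisfies \(|j_E(\gamma)|\leq 2^\gamma\).
\end{proof}

\subsection{The rank function}
\begin{prp}\label{Rank}
Suppose \(E\I F\) are extenders of length at most an infinite cardinal \(\nu\), and \(F\) is discontinuous at \(\alpha\). Let \(\gamma=\beth_{\nu+\alpha}\). Then
\[j_E(\gamma)<j_F(\gamma).\]
\end{prp}
\begin{proof}
Since \(\alpha\) is a limit ordinal, \(\gamma\) is a strong limit cardinal above \(\nu\), and \(c(\xi)=\beth_{\nu+\xi}\) defines an increasing cofinal map \(c:\alpha\to\gamma\). Let \(\beta=\sup j_F[\alpha]\), so that \(\beta<j_F(\alpha)\). For all \(\xi<\alpha\),
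\[c(\xi)\leq j_F(c(\xi))=j_F(c)(j_F(\xi))\leq j_F(c)(\beta).\]
Hence \(\gamma\leq j_F(c)(\beta)<j_F(\gamma)\). By elementarity, \(j_F(\gamma)\) is a strong limit cardinal of \(M_F\). Together with Lemma \ref{Count}, this gives
\[j_E(\gamma)<((2^\gamma)^+)^{M_F}<j_F(\gamma).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Descent}]
Given a nonempty set of extenders discontinuous at \(\alpha\), let \(\nu\) be an infinite cardinal bounding their lengths. By Proposition \ref{Rank}, any member \(F\) of the set that minimizes \(j_F(\beth_{\nu+\alpha})\) is \(\I\)-minimal in it. In particular there is no infinite descending sequence of such extenders.
\end{proof}

\section{Steel's conjecture}
\begin{defn}
An extender \(E\) of length \(\lambda\) is {\it rank-to-rank} if \(\crt(E)<\lambda=j_E(\lambda)\) and \(V_\lambda\subseteq M_E\).
\end{defn}

\begin{thm}[Goldberg]\label{Conjecture}
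If \(E_0\gmo E_1\gmo E_2\gmo\cdots\) are rank-to-rank extenders of length \(\lambda\), then \(\sup_{n<\omega}\crt(E_n)=\lambda\).
\end{thm}

We first recall the basic facts about a rank-to-rank extender \(E\) of length \(\lambda\). Its critical sequence is given by \(\kappa_0=\crt(E)\) and \(\kappa_{m+1}=j_E(\kappa_m)\). Kunen's theorem \cite{Kunen} states that if \(j:V\to M\) is a nontrivial elementary embedding and \(\theta\) is the supremum of its critical sequence, then \(V_{\theta+1}\not\subseteq M\). It follows that \(\lambda=\sup_m\kappa_m\). Since \(V_\lambda\subseteq M_E\), each \(\kappa_m\) is a cardinal, so \(\lambda\) is a limit cardinal of cofinality \(\omega\). Also \(j_E(V_\lambda)=V_\lambda\).

We regard \(E\) as the system \(\langle E_a:a\in[\lambda]^{<\omega}\rangle\), where \(E_a\) is the countably complete ultrafilter derived from \(j_E\) and \(a\) on the set \(D_a=[\mu_a]^{|a|}\), with \(\mu_a\) least such that \(a\subseteq j_E(\mu_a)\). Note that \(D_a\in V_\lambda\).

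The following lemma comes from the proof of \cite[Theorem 2.2]{Steel}, where the argument is attributed to Martin; see also \cite[\S 2]{BM}. We include a proof to keep the paper self-contained.

\begin{lma}\label{Agree}
If \(E\mo F\) are rank-to-rank extenders of length \(\lambda\), then \(j_E^{M_F}=j_E\restriction M_F\). In particular, \(E\I F\).
\end{lma}
\begin{proof}
We show that every \(f:D_a\to M_F\) agrees with a function in \(M_F\) on a set in \(E_a\). For \(x\in D_a\), write \(f(x)=j_F(g_x)(b_x)\) with \(b_x\in[\lambda]^{<\omega}\). Since \(\lambda\) has cofinality \(\omega\) and \(E_a\) is countably complete, there is \(\eta<\lambda\) such that \(D=\{x\in D_a:b_x\subseteq\eta\}\) belongs to \(E_a\). The function \(x\mapsto(j_F(x),b_x)\) on \(D\) is a subset of \(D_a\times(j_F(D_a)\times[\eta]^{<\omega})\), so it belongs to \(V_\lambda\), and hence to \(M_F\). Letting \(G=\langle g_x:x\in D\rangle\), we have
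\[f(x)=j_F(G)(j_F(x))(b_x)\quad\text{for all }x\in D.\]
Thus \(f\restriction D\in M_F\), and its extension by \(0\) to \(D_a\) is as required.

The map \([a,f]\mapsto j_E(f)(a)\) embeds \(\Ult(M_F,E)\) into the transitive class \(j_E(M_F)\), since equality and membership on both sides are decided by the ultrafilters of \(E\). By the previous paragraph this map is onto, so it is the transitive collapse. Evaluating it on constant functions gives \(j_E^{M_F}=j_E\restriction M_F\). This embedding is definable over \(M_F\) from \(E\), so \(E\I F\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Conjecture}]
Suppose the critical points are bounded below \(\lambda\), and fix a regular cardinal \(\delta<\lambda\) above all of them. Let \(E\) be any of the \(E_n\), and take \(m\) such that \(\kappa_m\leq\delta<\kappa_{m+1}\) in its critical sequence. Then \(\delta<\kappa_{m+1}\leq j_E(\delta)<\lambda\). The ordinal \(j_E(\delta)\) is regular in \(M_E\), and therefore regular, since \(V_\lambda\subseteq M_E\). So \(j_E[\delta]\), which has size \(\delta\), is bounded in \(j_E(\delta)\).

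Thus every \(E_n\) is discontinuous at \(\delta\). Let \(\gamma=\beth_{\lambda+\delta}\). By Lemma \ref{Agree} and Proposition \ref{Rank},
\[j_{E_0}(\gamma)>j_{E_1}(\gamma)>j_{E_2}(\gamma)>\cdots,\]
which is impossible.
\end{proof}

\begin{rmk}
For Steel's conjecture alone, even Lemma \ref{Count} can be bypassed. By Lemma \ref{Agree}, \(j_E(\gamma)=j_E^{M_F}(\gamma)\). Every ordinal below this one is represented in \(M_F\) by a pair \((a,f)\) with \(f:D_a\to\gamma\), and \(M_F\) satisfies that there are at most \(\lambda\cdot\gamma^\lambda\leq2^\gamma\) such pairs. Lemma \ref{Count} is what extends this count to the internal relation, where \(E\) need not belong to \(M_F\).
\end{rmk}

\end{document}
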